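\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[theorem]{Example}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dt}{\mathbb{D}}
\newcommand{\ep}{\varepsilon}

\title{\normalsize\bf Congruence of sections in Lie pseudo-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnaldsson's method of involutive moving frames rests on a congruence theorem: a diffeomorphism that matches the targets and the Maurer--Cartan forms of two sections of the jet groupoid of a Lie pseudo-group belongs to the pseudo-group, and carries one section to the other. We prove this from the chain rule. The point is that a section can be computed, one order at a time, from its target and its Maurer--Cartan forms. The proof uses no formula for the derivative of groupoid multiplication or inversion and no existence theorem for differential equations. It treats constant and variable targets together, in the smooth as well as the analytic category.
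\end{abstract}

\section{Introduction}

Cartan's moving frames depend on a uniqueness principle: two maps from a connected manifold to a Lie group differ by a translation exactly when they induce the same Maurer--Cartan forms, \cite{Gri}. For a Lie pseudo-group $\G$ on a manifold $\X$, the role of the group is played by the groupoids $\G_p\to\X$ of $p$-jets of its elements. Olver and Pohjanpelto, \cite{OP}, equipped these with explicit right-invariant contact forms $\mu^i_K$. Arnaldsson, \cite{A1}, established the uniqueness principle for these forms and used it to unite the equivariant moving frame with Cartan's equivalence method. His result is the following (see Theorem \ref{main}).

\begin{theorem*}
Let $s$ and $\bar s$ be sections of $\G_p\to\X$. If a local diffeomorphism $f$ of $\X$ satisfies
\begin{equation}\label{hyp}
f^*\bar s^*\tau=s^*\tau\qquad\text{and}\qquad f^*\bar s^*\mu^i_K=s^*\mu^i_K,\quad |K|<p,
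\end{equation}
then $f\in\G$ and $R_f\circ s=\bar s\circ f$.
\end{theorem*}

In this statement $\tau$ is the target map and $R_f$ is right multiplication by the jets of $f^{-1}$; the last equation is abbreviated to $R_f\cdot s=\bar s$ in \cite{A1}. It is understood that $p$ is at least the order of the defining equations of $\G$. This convention is implicit in \cite[\S4.2]{A1} and explicit in \cite[Theorem 2.4]{A2}, and it cannot be dropped (Example \ref{affine}).

The proof in \cite{A1}, which is carried over in \cite{A2}, follows the one for Lie groups. It forms the quotient $a(x)=\bar s(f(x))^{-1}\cdot s(x)$ and shows that $a$ annihilates the contact forms. This takes three lemmas on the derivatives of the groupoid operations, an argument about left translates of the $\mu^i_K$, and a fourth lemma for variable targets. The computation can be replaced by an appeal to the multiplicativity of the Cartan form, \cite{CSS,CY}, or to the closely related cocycle identity for the nonlinear Spencer operator, \cite{KS,Gra}. One must then construct the adjoint action of $p$-jets of maps on $(p-1)$-jets of vector fields, and prove the corresponding transformation law. Either way, the proof ends by invoking the fact that a section which annihilates the contact forms is a prolongation. That fact is proved by induction on the jet order.

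Our observation is that this last induction proves the theorem by itself, so that the computation with the quotient can be omitted. The forms $\mu^i_K$ are invariant under \emph{all} local diffeomorphisms. We may therefore translate $\bar s$ by $f$ before knowing that $f\in\G$, which leaves two sections with the same source, target and Maurer--Cartan forms. The chain rule expresses the jet coordinates of order $k+1$ of a section through these forms and the coordinates of order at most $k$. Hence the two sections are equal.

The ingredients are classical, and only their use to shorten the proof is claimed here. The forms, their invariance and their chain rule relation to the standard contact forms come from \cite{OP}. Pommaret uses a similar inductive formula for the nonlinear Spencer operator, see \cite{Pom}. The induction is modelled on the textbook characterization of prolongations by contact forms, \cite[Chapter 4]{Olv}.

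Section \ref{line} shows the idea on the real line. Section \ref{pseudo} recalls the definitions and verifies the two properties of the Maurer--Cartan forms that we need. Section \ref{core} proves the theorem, and Section \ref{examples} illustrates the role of the order $p$.

\section{Sections over the line}\label{line}

Take $\X=\R$ and $p=3$, with jet coordinates $(x,X,X_x,X_{xx},X_{xxx})$, where $X_x\neq0$. The Maurer--Cartan forms $\mu_0,\mu_1,\mu_2$ are determined by
\begin{align*}
dX-X_x\,dx&=\mu_0,\\
dX_x-X_{xx}\,dx&=X_x\,\mu_1,\\
dX_{xx}-X_{xxx}\,dx&=X_{xx}\,\mu_1+X_x^2\,\mu_2.
\end{align*}
A section $s(x)=(x,a_0,a_1,a_2,a_3)$ consists of four functions of $x$, which need not be derivatives of one another. Writing $s^*\mu_k=m_k\,dx$ and pulling back, we get
\[
a_1=a_0'-m_0,\qquad a_2=a_1'-a_1m_1,\qquad a_3=a_2'-a_2m_1-a_1^2m_2.
\]
Thus the target $a_0$ and the functions $m_k$ give $a_1$, then $a_2$, then $a_3$. No integration is involved. The general proof is this recursion with more indices.

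\section{Pseudo-groups}\label{pseudo}

All objects may be taken smooth, or all real-analytic. Repeated indices $j,l$ are summed from $1$ to $n=\dim\X$.

\subsection{Basic objects}

Let $\D$ be the pseudo-group of all diffeomorphisms between open subsets of $\X$. For $0\le p\le\infty$, the $p$-jets of its elements form a groupoid $\D_p$ under composition, with source $\sigma(j^p\varphi|_x)=x$ and target $\tau(j^p\varphi|_x)=\varphi(x)$. Charts around the source and the target give coordinates $x^j$ and $X^i_K=\partial^K\varphi^i(x)$, $|K|\le p$. A \emph{section} is any local section of $\sigma$. Each $f\in\D$ acts on the jets $g$ whose source lies in its domain by
\[
R_f(g)=g\cdot\big(j^pf|_{\sigma(g)}\big)^{-1},
\]
so that $\sigma\circ R_f=f\circ\sigma$ and $\tau\circ R_f=\tau$.

A \emph{Lie pseudo-group} $\G\subset\D$ is a sub-pseudo-group consisting of the solutions in $\D$ of a system of differential equations, of order $q$ say, subject to regularity and integrability conditions. We write $\G_p$ for the set of $p$-jets of its elements. The theorem needs only two immediate consequences of the definition:
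\begin{itemize}
\item[(i)] $\G_p$ is closed under multiplication and inversion;
\item[(ii)] if $p\ge q$ and all $p$-jets of $f\in\D$ lie in $\G_p$, then $f\in\G$.
\end{itemize}

\subsection{Maurer--Cartan forms}

We use the definition of \cite{OP}; see also \cite[\S2]{OPV}. The standard contact forms are
\[
\Upsilon^i_K=dX^i_K-X^i_{K,j}\,dx^j.
\]
The total derivatives $\Dt_{x^j}$ act on functions and contact forms as derivations, with $\Dt_{x^j}X^i_K=X^i_{K,j}$ and $\Dt_{x^j}\Upsilon^i_K=\Upsilon^i_{K,j}$. The matrix $(X^l_j)$ is invertible, and the equations $\Dt_{x^j}=X^l_j\,\Dt_{X^l}$ define the commuting total derivatives $\Dt_{X^l}$ with respect to the target coordinates. The \emph{Maurer--Cartan forms} are
\[
\mu^i_K=\Dt_X^K\,\Upsilon^i.
\]
Those with $|K|<p$ are forms on $\D_p$, and the Maurer--Cartan forms of $\G$ are their restrictions to $\G_p$.

By definition, $\Upsilon^i=\mu^i$ and $\Dt_{x^j}\mu^i_L=X^l_j\,\mu^i_{L,l}$. Apply $\Dt_x^K$ to the first equation, using the second. Each differentiation raises the order of the forms, and the order of their coefficients, by at most one. Hence $\Upsilon^i_K=\sum_{|L|\le|K|}B^L_K\,\mu^i_L$, that is,
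\begin{equation}\label{chain}
X^i_{K,j}\,dx^j=dX^i_K-\sum_{|L|\le|K|}B^L_K\,\mu^i_L,
\end{equation}
where each $B^L_K$ is a polynomial in the jet coordinates \emph{of order at most $|K|$}. We shall not need to know these polynomials.

The other property we need is right invariance, \cite{OP}. For completeness we derive it from formula \eqref{velocity} below, which is the right-handed version of the usual description of Kobayashi's canonical form, \cite{Kob}, \cite[\S2.3]{Gra}.

\begin{lemma}\label{inv}
For every $f\in\D$ we have $R_f^*\mu^i_K=\mu^i_K$.
\end{lemma}

\begin{proof}
Fix a finite $p>|K|$. Using Taylor polynomials, write a tangent vector $V$ to $\D_p$ as the velocity at $\ep=0$ of a curve $j^p\varphi_\ep|_{x_\ep}$. Put $\dot\varphi=\partial_\ep\varphi_\ep|_{\ep=0}$. Then $\Upsilon^i_J(V)=\partial^J\dot\varphi^i(x_0)$ for $|J|<p$. Under this evaluation $\Dt_{x^j}$ becomes $\partial/\partial x^j$, and so $\Dt_{X^l}$ becomes $\partial/\partial X^l$ in the variables $X=\varphi_0(x)$. Therefore
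\begin{equation}\label{velocity}
\mu^i_K(V)=\partial^K\big(\dot\varphi^i\circ\varphi_0^{-1}\big)\big(\varphi_0(x_0)\big).
\end{equation}
The map $R_f$ replaces $\varphi_\ep$ by $\varphi_\ep\circ f^{-1}$ and $x_\ep$ by $f(x_\ep)$. This changes neither $\dot\varphi\circ\varphi_0^{-1}$ nor $\varphi_0(x_0)$.
\end{proof}

Formula \eqref{velocity} also shows that $\mu^i_K$ depends only on the target chart. When two sections have the same target, as in \eqref{hyp}, their forms are compared in a common target chart.

\section{Equivalence of sections}\label{core}

We first treat the case where $f$ is the identity. It does not involve $\G$.

\begin{lemma}\label{unique}
Let $0\le p\le\infty$, and let $s$ and $t$ be sections of $\D_p$ over the same open set. If $s^*\tau=t^*\tau$ and $s^*\mu^i_K=t^*\mu^i_K$ for all $i$ and all $|K|<p$, then $s=t$.
\end{lemma}

\begin{proof}
Work on a coordinate neighborhood that the common target map sends into a chart. We show by induction on $k$ that $s^*X^i_J=t^*X^i_J$ on this neighborhood for all $|J|\le k$. For $k=0$ this is the equality of the targets. Suppose it holds for some $k<p$, and let $|K|=k$. The right side of \eqref{chain} is built from jet coordinates of order at most $k$ and forms $\mu^i_L$ with $|L|\le k$, so it has the same pull-back under $s$ and $t$. Hence
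\[
(s^*X^i_{K,j})\,dx^j=(t^*X^i_{K,j})\,dx^j.
\]
Comparing the coefficients of the $dx^j$ gives the claim for $k+1$.
\end{proof}

\begin{theorem}\label{main}
Let $\G$ be a Lie pseudo-group with defining equations of order $q$, and let $q\le p\le\infty$. Let $f:U\to\bar U$ be a diffeomorphism between open subsets of $\X$, and let $s$ and $\bar s$ be sections of $\G_p$ over $U$ and $\bar U$ that satisfy \eqref{hyp}. Then $f\in\G$ and $R_f\circ s=\bar s\circ f$.
\end{theorem}

\begin{proof}
The map $t=R_{f^{-1}}\circ\bar s\circ f$ is a section of $\D_p$ over $U$. Since $R_{f^{-1}}$ preserves $\tau$ and the $\mu^i_K$, the hypotheses \eqref{hyp} say that $t^*\tau=s^*\tau$ and $t^*\mu^i_K=s^*\mu^i_K$ for $|K|<p$. By Lemma \ref{unique} we have $s=t$, that is, $R_f\circ s=\bar s\circ f$. Consequently
\[
j^pf|_x=\bar s(f(x))^{-1}\cdot s(x),\qquad x\in U.
\]
These jets lie in $\G_p$ by (i), and so $f\in\G$ by (ii).
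\end{proof}

\begin{Rem}\label{subm}
The proof of Lemma \ref{unique} uses the assumption that $s$ and $t$ are sections only to know that the forms $s^*dx^j=t^*dx^j$ are linearly independent. The lemma therefore holds for any two maps $s,t$ from a manifold to $\D_p$ such that $\sigma\circ s=\sigma\circ t$ is a submersion.
\end{Rem}

This remark yields the companion result of \cite[\S4.2]{A1} on self-maps of $\G_p$, which goes back to Cartan. Here we also use the usual regularity condition that $\G_p$ is a submanifold of $\D_p$ on which $\sigma$ is a submersion.

\begin{corollary}
Let $\max(q,1)\le p<\infty$. A map $\Lambda$ from an open subset of $\G_p$ to $\G_p$ preserves $\tau$ and the forms $\mu^i_K$, $|K|<p$, if and only if it is locally of the form $R_f$ with $f\in\G$.
\end{corollary}

\begin{proof}
One direction is Lemma \ref{inv}. Conversely, if $\Lambda$ preserves $\tau$ and the $\mu^i_K$, it preserves $dX^i-\mu^i=X^i_j\,dx^j$. The forms $\Lambda^*dx^j$ are thus obtained from the $dx^j$ by an invertible matrix, so locally $\sigma\circ\Lambda=f\circ\sigma$ for some $f\in\D$. Remark \ref{subm}, applied to $\Lambda$ and $R_f$ as maps into $\D_p$, gives $\Lambda=R_f$. Then $j^pf|_{\sigma(g)}=\Lambda(g)^{-1}\cdot g$, and $f\in\G$ by (i) and (ii).
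\end{proof}

\section{Examples}\label{examples}

\begin{Ex}\label{affine}
Let $\G$ be the affine pseudo-group of the line, defined by $X_{xx}=0$, so that $q=2$. A section of $\G_2$ with target $0$ has the form $s(x)=(x,0,a(x),0)$ with $a\ne0$. By Section \ref{line}, $s^*\mu_0=-a\,dx$ and $s^*\mu_1=da/a$. For two such sections, \eqref{hyp} reads
\[
(\bar a\circ f)\,f'=a,\qquad \frac{d(\bar a\circ f)}{\bar a\circ f}=\frac{da}{a}.
\]
Together these give $f''=0$, as the theorem predicts. For $p=1$ only the first equation is imposed, and every $f\in\D$ satisfies it with $\bar a=1$ and $a=f'$. So the conclusion $f\in\G$ can fail when $p<q$.
\end{Ex}

\begin{Ex}
Let $\G$ be any pseudo-group and $p$ any order. The proof of Theorem \ref{main} still shows that \eqref{hyp} implies $R_f\circ s=\bar s\circ f$, and that all $p$-jets of $f$ lie in $\G_p$. Conversely, any $f\in\D$ whose $p$-jets lie in $\G_p$ satisfies \eqref{hyp} with $s=j^pf$ and $\bar s$ the identity section, since both sections annihilate the contact forms. The theorem therefore holds at order $p$ precisely when $\G$ contains every local diffeomorphism whose $p$-jets lie in $\G_p$.
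\end{Ex}

\end{document}
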